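\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\newtheorem{thmint}{Theorem}
\renewcommand{\thethmint}{\Alph{thmint}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\om}{\omega}
\newcommand{\normom}[1]{\left\lVert#1\right\rVert_{\omega}}
\newcommand{\sep}{\begin{center}$\diamond$\end{center}}
\DeclareMathOperator{\num}{N}
\DeclareMathOperator{\cnum}{c-N}
\DeclareMathOperator{\wnum}{w-N}
\DeclareMathOperator{\BPF}{BPF}
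\DeclareMathOperator{\cBPF}{c-BPF}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title{Decreasing approximation of basepoint free $b$-classes\\ in every codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dang and Favre showed that, in characteristic zero, nef $b$-divisor classes can be approached from above by nef Cartier classes, and they asked what happens in higher codimension. We show that on any projective variety over any algebraically closed field, every basepoint free $b$-class of any codimension is the limit of a sequence of basepoint free Cartier classes which decreases for the pseudo-effective order and converges in the associated norm. We deduce this from a weak compactness theorem. Its proof rests on a domination of nef cycle classes by powers of nef $b$-divisors.
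\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A numerical $b$-class on a projective variety consists of one cycle class on each birational model. To compute with such an object, one has to compare it with classes that live on a single model. For nef $b$-divisors, Dang and Favre~\cite{DF22} proved that this comparison can be made monotone, and they built their intersection theory on this fact. The purpose of this paper is to obtain the same conclusion for cycles of any codimension.

\sep

Let $X$ be a projective variety of dimension $d$ over an algebraically closed field $K$. We make no assumption on the singularities of $X$ or on the characteristic of $K$. Our notation is that of~\cite{DF22} and is recalled in \S\ref{sec:basics}.

The space $\wnum^k(\X)$ of Weil $b$-classes of codimension $k$ is the projective limit, over all birational models of $X$, of the spaces of numerical cycles of dimension $d-k$. We write $\alpha\ge0$ when $\alpha$ is pseudo-effective on every model. Classes obtained by pull-back from one model are called Cartier. The basepoint free (BPF) classes of Fulger and Lehmann~\cite{FL17} define a cone $\cBPF^k(\X)$ of Cartier classes, whose closure in $\wnum^k(\X)$ is denoted by $\BPF^k(\X)$. For $k=1$ this is the cone of nef $b$-divisor classes. Given an ample class $\om$ on $X$, put
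\[
\normom{\alpha}:=\inf\{c\ge0,\ -c\,\om^k\le\alpha\le c\,\om^k\}.
\]

\begin{thmint}\label{thm:A}
Let $0\le k\le d$ and $\alpha\in\BPF^k(\X)$. There is a sequence $\alpha_n\in\cBPF^k(\X)$ such that
\[
\alpha_1\ge\alpha_2\ge\cdots\ge\alpha
\quad\text{and}\quad
\normom{\alpha_n-\alpha}\to0 .
\]
\end{thmint}

For smooth $X$ in characteristic zero, the case $k=1$ is the main theorem of~\cite{DF22}, together with its refinement in \S3.2 of that paper. The case $k=d-1$ is derived in~\cite[\S4.4]{DF22} by writing a big BPF curve class as a power of a nef $b$-divisor. The intermediate codimensions are left open there. By analogy with the regularization theorem of Dinh and Sibony~\cite{DS04}, Dang and Favre suggest that $\alpha$ might be the limit of a sequence of differences $\alpha_n^+-\alpha_n^-$ of BPF Cartier classes of controlled degrees. Theorem~\ref{thm:A} shows that one can take $\alpha_n^-=0$, and make the convergence monotone and uniform.

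Approximation theorems for divisors are by now known in many settings. Botero and Burgos Gil~\cite{BB22} treated toroidal $b$-divisors, Boucksom and Jonsson~\cite{BJ22} psh functions over a trivially valued field, and Xia~\cite{Xia1,Xia2} transcendental $b$-divisors on compact K\"ahler manifolds. The closely related envelope property has recently been proved for unibranch varieties by Wu~\cite{Wu26} in characteristic zero, and by Fang, Han and Xia~\cite{FHX26} in all characteristics. In higher codimension, Botero~\cite{Bot19} studied toric $b$-classes. As far as we know, Theorem~\ref{thm:A} is new already for $k=2$ and $X=\Pp^4_{\mathbb C}$.

\sep

The proof in~\cite{DF22} uses the multiplier ideals of a linear system, and no substitute for these is known for general cycles. There is a second difficulty. The order on $b$-classes is dual to the cone of \emph{nef} Cartier classes, that is, those which are non-negative on all subvarieties. By~\cite{DELV} a nef class need not even be pseudo-effective, so inequalities cannot be checked against BPF classes alone. We obtain Theorem~\ref{thm:A} from the following statement, in which $\num^k_\om(\X)$ is the completion of the space of Cartier classes for $\normom{\cdot}$.

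\begin{thmint}\label{thm:B}
Let $(\alpha_i)$ be a sequence of BPF Cartier classes of codimension $k$, and $(\gamma_j)$ a sequence of nef Cartier classes of codimension $d-k$, both of bounded degree. Then
\[
\lim_i\lim_j\,(\alpha_i\cdot\gamma_j)=\lim_j\lim_i\,(\alpha_i\cdot\gamma_j)
\]
whenever both sides exist. The set $\{\alpha\in\BPF^k(\X),\ (\alpha\cdot\om^{d-k})\le1\}$ is contained in $\num^k_\om(\X)$, and is compact for the weak topology of this Banach space.
\end{thmint}

It follows, for instance, that every decreasing net of BPF classes converges in norm (Corollary~\ref{cor:dini}).

\sep

The proof has three steps. In \S\ref{sec:dom} we show that a limit of nef classes of codimension $m$ is dominated by a multiple of $P^m$, for a single big and nef $b$-divisor $P$. The use of a functional involving the volume comes from~\cite{LX16} and~\cite[\S4]{DF22}. We select $P$ as in Ekeland's principle~\cite{Eke74}, and test its extremality by blowing up subschemes of higher codimension, as in the stability theory of the $J$-equation~\cite{LS15}. That regularity can pass from a positive closed current to those it dominates is an idea from the theory of super-potentials~\cite{DS09}.

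In \S\ref{sec:trunc} we work on $Y\times\Pp^1$. Using the domination, we show that intersection numbers change little when each valuative tree in the direction of $\Pp^1$ is replaced by the subtree spanned by finitely many sections. The main estimate is an algebraic form of the locality property of Bedford and Taylor~\cite{BT87}.

In \S\ref{sec:double} we express the truncated pairing in terms of classes invariant under $\Gm$. Alternating this operation with the projections from Chow's moving lemma~\cite{Rob72}, we enlarge the acting torus until we reach the toric case. Theorems~\ref{thm:A} and~\ref{thm:B} are deduced in \S\ref{sec:end}.

\sep

The argument is not effective: it does not tell on which models the classes $\alpha_n$ are determined. In particular, we do not settle the question from~\cite[\S2.4]{DF22} whether a Cartier class in $\BPF^k(\X)$ belongs to $\cBPF^k(\X)$. We also do not know whether the two limits in Theorem~\ref{thm:B} agree when both sequences are merely nef.

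\section{Preliminaries on $b$-classes}\label{sec:basics}

Varieties are integral and projective over $K$. When only the function field matters, we also allow open subsets of such varieties. We fix a very ample divisor $H$ on $X$. All ample classes give equivalent norms, so we take for $\om$ the class of $H$.

\subsection{Numerical classes}

Let $\num_k(X)$ be the space of real $k$-cycles modulo numerical equivalence~\cite[\S19.1]{Ful}. It has finite dimension, and its dual $\num^k(X)$ is spanned by polynomials in Chern classes of vector bundles. Flat pull-back of cycles respects numerical equivalence, see~\cite[Appendix]{Dan20}. Hence a flat projective morphism $p\colon Y\to X$ of relative dimension $r$ induces a map $p_*\colon\num^{k+r}(Y)\to\num^k(X)$. This map commutes with base change and satisfies the projection formula.

A class in $\num^k(X)$ is \emph{nef} if it is non-negative on all $k$-dimensional subvarieties. This can be checked after pull-back by a surjective morphism. A class is \emph{BPF} if it lies in the closed convex cone generated by the classes $p_*(A_1\cdots A_{k+r})$, with $p$ as above and $A_i$ ample. BPF classes are nef, and for divisors the two notions agree. Both are preserved by pull-back, by flat push-forward, and by multiplication with a BPF class.

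\subsection{Cartier and Weil classes}

A \emph{model} of $X$ is a variety $X'$ with a birational morphism to $X$. We set
\[
\cnum^k(\X)=\varinjlim\num^k(X'),\qquad
\wnum^k(\X)=\varprojlim\num_{d-k}(X')=\cnum^{d-k}(\X)^* .
\]
Elements of the first space are called Cartier classes over $X$. They are nef (resp.\ BPF) if they are so on some model. The second space carries the topology of pointwise convergence on $\cnum^{d-k}(\X)$. By duality on each model, $\alpha\ge0$ if and only if $\alpha\cdot\gamma\ge0$ for all nef $\gamma\in\cnum^{d-k}(\X)$. In characteristic zero smooth models are cofinal, and these definitions agree with those of~\cite{DF22}.

A dominant rational map $p\colon M\dashrightarrow X$ becomes flat on suitable models~\cite{RG71}. It therefore induces maps $p^*$ and $p_*$ on Cartier classes, which preserve the nef and the BPF cones. The natural map $\cnum^k(\X)\to\wnum^k(\X)$ is injective, since by the projection formula a class in its kernel vanishes on a smooth alteration~\cite{dJ96}.

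Every vector bundle acquires a complete flag on some model. Thus every Cartier class is a polynomial in divisor classes, and in particular a difference of two BPF Cartier classes.

\subsection{Divisors as functions on valuations}\label{sec:div}

A \emph{divisor over} $X$ is a $\Q$-Cartier $\Q$-divisor on a model, identified with its pull-backs. We use the same letter for its class. Such a divisor $D$ has a value $v(D)$ at each real valuation $v$ of $K(X)$ that is trivial on $K$. We write $D\preceq D'$ when $v(D)\le v(D')$ for all $v$, which means that $D'-D$ is effective on a normal model. This implies $D\le D'$.

Blowing up the sum of two fractional ideals shows that the pointwise maximum and minimum of two divisors are again divisors. We put $D_+=\max(D,0)$. The semiample divisors over $X$ are those of the form
\begin{equation}\label{eq:semiample}
\frac1r\max_{G\in S}\,(-\dv G),\qquad S\subset K(X)^*\text{ finite},\ r\in\Z_{>0},
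\end{equation}
and every divisor is a difference of two of them. We use three elementary facts.

First, the maximum of two nef divisors $D,D'$ is nef. Indeed it equals both $D+(D'-D)_+$ and $D'+(D-D')_+$, and the two positive parts have disjoint supports.

Second, if $\chi\succeq0$ and $v(D)=0$ whenever $v(\chi)>0$, then the support of $\chi$ is disjoint from those of $(\pm D)_+$. Hence
\begin{equation}\label{eq:local}
\chi\cdot D=0\quad\text{in }\cnum^2(\X).
\end{equation}

Third, if $\mu$ is a nef curve class determined on a normal model $X'$, then for any divisor $D$ over $X$ the projection formula gives
\begin{equation}\label{eq:measure}
\mu\cdot D=\sum_{E\subset X'}(\mu\cdot E)\ord_E(D).
\end{equation}
Here $E$ runs over the prime divisors of $X'$, and $\mu\cdot E\ge0$.

\subsection{Test classes}

A \emph{test class} is a Cartier class of the form $p_*(\chi\cdot\beta)$, where $p\colon M\dashrightarrow X$ is dominant, $\chi\succeq0$ is a divisor over $M$, and $\beta$ is a BPF Cartier class over $M$. It is \emph{elementary} if $p$ is generically finite and separable, $\chi$ is an effective Cartier divisor on $M$, and $\beta$ is a product of very ample divisors on $M$.

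\begin{lem}\label{lem:cover}
A test class of codimension $k\ge1$ is a limit, inside $\num^k(X')$ for some model $X'$, of positive linear combinations of elementary test classes.
\end{lem}

\begin{proof}
By flattening and the definition of the BPF cone, it suffices to treat $p_*(\chi\cdot A_1\cdots A_{k+r-1})$, where $p\colon Y\to X'$ is flat of relative dimension $r$, $\chi$ is an effective Cartier divisor, and the $A_i$ are very ample.

Containing a given subvariety of positive dimension imposes at least $n+1$ conditions on $|nA_i|$. For $n\ge d$, we may therefore cut $Y$ successively by general members of $|nA_k|,\dots,|nA_{k+r-1}|$ and lower the dimension of every fiber at each step. This yields an effective $d$-cycle which is finite over $X'$ and has no component in $\chi$. On $Y\times_{X'}X''$, for any higher model $X''$, the corresponding intersection is still finite over $X''$. All its components thus dominate $X''$, and it is the strict transform of the first cycle. So our class is a positive combination of classes $q_*(\chi\cdot A_1\cdots A_{k-1})$ with $q\colon M\to X'$ finite and $M$ normal.

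If $q$ is inseparable, let $M_s$ be the normalization of a high Frobenius twist of $M$ in the separable closure of $K(X)$ in $K(M)$. A multiple of each Cartier divisor on $M$ descends to $M_s$, and ampleness and effectivity are preserved. We may then replace $M$ by $M_s$.
\end{proof}

\subsection{Siu's and Diskant's inequalities}

The degree of a class of codimension $k$ is $\deg\alpha=\alpha\cdot H^{d-k}$. By duality,
\begin{equation}\label{eq:norm}
\normom{\alpha}=\sup\{|\alpha\cdot\gamma|,\ \gamma\in\cnum^{d-k}(\X)\text{ nef},\ \deg\gamma\le1\}.
\end{equation}
The proof of Lemma~\ref{lem:cover} also shows that a BPF Cartier class is a limit of positive combinations of classes $q_*(A_1\cdots A_k)$, with $q$ generically finite. Siu's inequality for complete intersections has a constant depending only on the dimension~\cite[\S3.4]{Dan20}. Pushing it forward, we get
\begin{equation}\label{eq:siu}
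0\le\alpha\le C_d\,(\deg\alpha)\,H^k\qquad\text{for all }\alpha\in\cBPF^k(\X).
\end{equation}
In particular, Cartier classes have finite norm. We call a family of nef classes \emph{bounded} if their degrees are bounded. By~\eqref{eq:norm} and~\eqref{eq:siu}, boundedness is preserved by $p^*$ and $p_*$ for a fixed dominant map $p$, and by multiplication with a bounded family of BPF classes.

If $L\le L'$ are nef divisors, then $L^k\le L'^k$. If moreover $L'\le H$, then
\begin{equation}\label{eq:power}
\normom{L'^k-L^k}\le k\normom{L'-L}.
\end{equation}
Both follow by factoring $L'^k-L^k$. Diskant's inequality (\cite[Theorem~F]{BFJ09}, and \cite[Theorem~6.9]{Cut15} in any characteristic) states that for big and nef divisors $L,L'$ one has $L\ge sL'$, where
\[
s\,(L'^d)^{\frac1{d-1}}=(L^{d-1}\cdot L')^{\frac1{d-1}}-\Big((L^{d-1}\cdot L')^{\frac d{d-1}}-(L^d)(L'^d)^{\frac1{d-1}}\Big)^{\frac1d}.
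\]
Since $L^d\le L^{d-1}\cdot L'\le L'^d$ when $L\le L'$, it has the following consequence.

\begin{lem}\label{lem:diskant}
Assume $d\ge2$. For all $c,\epsilon>0$ there is $\tau>0$ such that any nef divisors $L\preceq L'\preceq H$ with $L^d\ge c$ and $L'^d-L^d\le\tau$ satisfy $\normom{L'-L}\le\epsilon$.
\end{lem}

\begin{defi}
A \emph{descending sequence} is a sequence of semiample divisors $H\succeq P_1\succeq P_2\succeq\cdots$ over $X$ with $\inf_nP_n^d>0$.
\end{defi}

By Lemma~\ref{lem:diskant} and~\eqref{eq:power}, all powers of a descending sequence are Cauchy sequences for $\normom{\cdot}$.

\section{Domination of nef classes}\label{sec:dom}

In \S\S\ref{sec:dom}--\ref{sec:double} we assume that $K$ is uncountable. We fix a non-principal ultrafilter on $\mathbb N$, and all limits of bounded real sequences are taken along it. We let $k,m\ge1$ be integers with $k+m=d$.

\subsection{The domination theorem}

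\begin{thm}\label{thm:dom}
Let $(\gamma_j)$ be a sequence of nef Cartier classes of codimension $m$ and of degree at most $1$. There is a descending sequence $(P_n)$ such that for every test class $R$ of codimension $k$,
\[
\lim_j\,(\gamma_j\cdot R)\le4\binom dk\lim_n\,(P_n^m\cdot R).
\]
\end{thm}

The perturbations used in the proof come from the next lemma, which is proved in \S\ref{sec:perturb}.

\begin{lem}\label{lem:perturb}
Let $R$ be an elementary test class of codimension $k$. There is a constant $C_0$, and for each integer $b\ge1$ a semiample divisor $A$ over $X$, with the following property. Given countably many models of $X$, there is a divisor $\Phi\succeq0$ such that $A-\Phi$ is nef, and such that for all classes $\Theta$ determined on one of these models:
\begin{enumerate}
\item $\Phi^l\cdot\Theta=0$, if $0<l<k$ and $\Theta$ has codimension $d-l$;
\item $b\,R\cdot\Theta\le(-1)^{k+1}\Phi^k\cdot\Theta\le b\,R\cdot\Theta+C_0\deg\Theta$, if $\Theta$ is nef of codimension $m$.
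\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
Let $\gamma$ be the Weil class $\lim_j\gamma_j$, and put $C=4\binom dk$. The letter $P$ will always denote a semiample divisor with $P\preceq H$. The functional
\[
J(P)=2P^d-\gamma\cdot P^k
\]
is bounded above. Starting from $P_0=H$, choose $P_n\preceq P_{n-1}$ such that $J(P_n)\ge J(P_{n-1})$ and $J(P_n)$ is within $2^{-n}$ of $\sup\{J(P),\ P\preceq P_{n-1}\}$. Then
\begin{equation}\label{eq:almostmax}
J(P)\le J(P_n)+2^{-n}\quad\text{for all }P\preceq P_n .
\end{equation}
Since $2P_n^d\ge J(P_n)\ge J(H)\ge1$, the sequence $(P_n)$ is descending.

Both sides of the desired inequality are linear in $R$. By Lemma~\ref{lem:cover} we may therefore assume that $R$ is elementary. Suppose that the inequality fails. By Lemma~\ref{lem:diskant} and~\eqref{eq:power}, we can find $\delta>0$, $0<\tau\le1/4$, and $n$ with $2^{-n}\le\tau$, such that
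\begin{equation}\label{eq:fails}
\gamma\cdot R\ge C\,P^m\cdot R+2\delta\quad\text{whenever }P\preceq P_n\text{ and }P^d\ge P_n^d-\tau .
\end{equation}
Choose $b$ with $CC_0H^d\le b\delta$, and let $A$ be given by Lemma~\ref{lem:perturb}. For a small rational $s>0$, set
\[
J_s(P)=4P^d-\gamma\cdot(P+sA)^k=J(P)+2P^d+O(s).
\]
Here and below, the implied constants are independent of $P$ and $s$.

Let $P\preceq P_n$ satisfy $J_s(P)\ge J_s(P_n)$. By~\eqref{eq:almostmax} we have $2(P_n^d-P^d)\le2^{-n}+O(s)$. So~\eqref{eq:fails} applies to $P$ when $s$ is small, and $P^d\ge1/4$. Take $\Phi$ as in Lemma~\ref{lem:perturb}, for a family containing, for each $j$, a model on which $P$, $A$ and $\gamma_j$ are determined.

Work on a normal model where $P$, $A$ and $\Phi$ are defined, and let $r$ be sufficiently divisible. Multiplication by a section of $rsA$ which vanishes on no component of $\Phi$ gives an injection
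\[
\frac{H^0(rP)}{H^0(rP-rs\Phi)}\hookrightarrow\frac{H^0(rP+rsA)}{H^0(rP+rsA-rs\Phi)}.
\]
As $P+s(A-\Phi)$ is nef, we obtain
\begin{align*}
P^d-\vol(P-s\Phi)&\le(P+sA)^d-(P+sA-s\Phi)^d\\
&\le\binom dk s^k\big(b\,P^m\cdot R+C_0H^d\big)+O(s^{k+1}).
\end{align*}
The error term is uniform in $\Phi$, because $\Phi=A-(A-\Phi)$ is a difference of nef divisors of bounded degree. In particular $P-s\Phi$ is big. Fujita's approximation theorem (see~\cite{Tak07} for positive characteristic) provides a semiample divisor $P'\preceq P-s\Phi$ with $P'^d\ge\vol(P-s\Phi)-s^{k+1}$. Since each $\gamma_j$ is nef, we also have
\[
\gamma\cdot(P'+sA)^k\le\gamma\cdot(P+sA-s\Phi)^k\le\gamma\cdot(P+sA)^k-s^kb\,\gamma\cdot R .
\]
Adding these estimates and using~\eqref{eq:fails}, we find
\[
J_s(P')-J_s(P)\ge s^k\big(2b\delta-CC_0H^d\big)-O(s^{k+1})\ge\tfrac12b\delta s^k ,
\]
provided $s$ is small enough, independently of $P$. Fix such an $s$. Iterating $P\mapsto P'$ from $P_n$ then makes $J_s$ arbitrarily large. This is impossible, since $J_s\le4H^d$.
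\end{proof}

\subsection{Proof of Lemma~\ref{lem:perturb}}\label{sec:perturb}

Write $R=q_*(\chi\cdot A_1\cdots A_{k-1})$ with $q\colon M\dashrightarrow X$ generically finite and separable. For very general $S_i\in|A_i|$, put
\[
\phi=\min(b\chi,S_1,\dots,S_{k-1}),
\]
and let $\Phi=q_*\phi$ be the norm of $\phi$. Pick a divisor $L$ on $M$ such that $L-b\chi$ and all $L-A_i$ are nef. Then $L-\phi$ is a maximum of nef divisors, hence nef. So $A-\Phi$ is nef for any semiample $A$ such that $A-q_*L$ is nef. This choice of $A$ does not depend on the $S_i$.

Fix one of the given models. Let $\widetilde X$ be a normal variety dominating it, whose function field is the Galois closure of $K(M)/K(X)$. We may assume that the distinct $K(X)$-embeddings of $K(M)$ define morphisms $q_a\colon\widetilde X\to M$. The pull-back of $\Phi$ is $\sum_aE_a$, where $E_a=q_a^*\phi$ is the divisor of the ideal $\mathfrak a_a$ generated by the equations of $b\,q_a^*\chi,q_a^*S_1,\dots,q_a^*S_{k-1}$. For general $S_i$ these $k$ divisors meet properly, so the zero locus of $\mathfrak a_a$ has codimension at least $k$.

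Let $\pi$ be the blow-up of $\prod_a\mathfrak a_a$. For $0<l<k$ we have $\pi_*(E_{a_1}\cdots E_{a_l})=0$ as a cycle class, for dimension reasons. This proves (1). For $l=k$, polarizing~\cite[Example~4.3.4]{Ful} gives
\begin{equation}\label{eq:mixed}
(-1)^{k+1}\pi_*(E_{a_1}\cdots E_{a_k})=\sum_Ve_V(\mathfrak a_{a_1},\dots,\mathfrak a_{a_k})\,[V].
\end{equation}
Here $V$ runs over the codimension $k$ subvarieties on which all $\mathfrak a_{a_i}$ vanish, and $e_V\ge0$ is the mixed multiplicity at the generic point of $V$. When all the indices equal $a$, the right hand side is the cycle $b\,q_a^*\chi\cdot q_a^*S_1\cdots q_a^*S_{k-1}$. These terms add up to the pull-back of $bR$.

In the other terms we may assume that $a_1\ne a_k$. We claim that
\begin{equation}\label{eq:sop}
q_{a_1}^*S_1,\ q_{a_2}^*S_2,\ \dots,\ q_{a_{k-1}}^*S_{k-1},\ q_{a_k}^*S_1
\end{equation}
meet properly. For general $S_1$, no component of $q_{a_1}^*S_1$ lies in the proper closed set $\{q_{a_1}=q_{a_k}\}$. For $x$ outside this set, containing $q_{a_1}(x)$ and $q_{a_k}(x)$ imposes two independent conditions on $|A_1|$. So the first and the last divisor in~\eqref{eq:sop} meet properly. The others move in basepoint free systems, and the claim follows.

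A mixed multiplicity $e(I_1,\dots,I_k)$ is at most the multiplicity of any system of parameters $x_1,\dots,x_k$ with $x_i\in I_i$, see~\cite[\S17.5]{HS06}. Therefore the effective cycle~\eqref{eq:mixed} is bounded by the intersection cycle of~\eqref{eq:sop}. The class of the latter is a fixed product of divisor classes, which depends neither on $b$, nor on the $S_i$, nor on the model. Intersecting with the pull-back of a nef class $\Theta$ and dividing by the degree of $\widetilde X\to X$, we obtain (2).

Each of the given models imposes a dense open condition on the $S_i$. A very general choice therefore works for all of them. \qed

\section{Truncation along a ruling}\label{sec:trunc}

In this section $X=Y\times\Pp^1$ with $Y$ normal, and $H=H_Y+\{z=\infty\}$, where $H_Y$ is very ample on $Y$ and $z$ is the coordinate on $\Pp^1$. We put $M=Y\times\Pp^1\times\Pp^1$, with coordinates $z_1,z_2$ and projections $p_1,p_2\colon M\to X$. We set $W=\dv(z_1-z_2)$.

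\subsection{Truncated pairings}

For $F\in K(Y)[z]$, define the Hasse derivatives by $F(z+y)=\sum_jF^{[j]}(z)y^j$. For non-constant $F$, consider the following divisor over $X$:
\[
\Lambda_F=\max_{j\ge1}\ \frac1j\big(\dv F-\dv F^{[j]}\big).
\]
In such formulas, vanishing derivatives are omitted. Extend a valuation $v$ to an algebraic closure. The Newton polygon of $F(z+y)$ shows that
\begin{equation}\label{eq:newton}
v(\Lambda_F)=\max\{v(z-a),\ F(a)=0\}.
\end{equation}
If $v(z_1-z_2)>v(z_1-a)$, then $v(z_1-a)=v(z_2-a)$. We may thus define an effective divisor over $M$ by
\[
D_F:=(W-p_1^*\Lambda_F)_+=(W-p_2^*\Lambda_F)_+ .
\]
We have $D_{F'}\preceq D_F$ when $F$ divides $F'$. On the generic fiber of $p_i$, the divisor $D_F$ is the point $z_1=z_2$, so $p_{i*}D_F=1$. For Cartier classes $\alpha,\gamma$ of complementary codimensions, set
\[
\cE_F(\alpha,\gamma)=D_F\cdot p_1^*\alpha\cdot p_2^*\gamma-\alpha\cdot\gamma .
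\]
This expression is symmetric in $\alpha$ and $\gamma$.

\begin{lem}\label{lem:const}
Let $L$ be a divisor and $\alpha$ a Cartier class over $X$. For all sufficiently divisible $F'$, we have $v(p_1^*L)=v(p_2^*L)$ whenever $v(D_{F'})>0$, and $\cE_{F'}(\alpha,\cdot)=0$.
\end{lem}

\begin{proof}
If $G$ divides $F'$ and $v(D_{F'})>0$, then $v(G(z_1))=v(G(z_2))$ by~\eqref{eq:newton}. The first claim follows from~\eqref{eq:semiample}. Since $\alpha$ is a polynomial in divisors, \eqref{eq:local} then gives $D_{F'}\cdot p_1^*\alpha=D_{F'}\cdot p_2^*\alpha$. The second claim follows from $p_{2*}D_{F'}=1$.
\end{proof}

Consequently, for a multiple $F'$ of $F$ which can be chosen in terms of either one of the two classes,
\begin{equation}\label{eq:error}
\cE_F(\alpha,\gamma)=(D_F-D_{F'})\cdot p_1^*\alpha\cdot p_2^*\gamma .
\end{equation}
If one class is BPF and the other is nef, then $\cE_F(\alpha,\gamma)$ is therefore non-negative, and it does not increase when $F$ is replaced by a multiple. Moreover, for a BPF class $\beta$, the linear form $\cE_F(\cdot,\beta)$ is given by a test class. The aim of this section is the following result.

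\begin{thm}\label{thm:trunc}
Let $(\alpha_i)$ be a bounded sequence of BPF Cartier classes of codimension $k$, and $(\gamma_j)$ a bounded sequence of nef Cartier classes of codimension $m$. For every $\epsilon>0$ there is a polynomial $F$ such that
\[
\lim_i\cE_F(\alpha_i,\gamma_j)\le\epsilon\ \text{ for all }j,
\qquad
\lim_j\cE_F(\alpha_i,\gamma_j)\le\epsilon\ \text{ for all }i .
\]
\end{thm}

Domination reduces it to a statement about powers of divisors, proved in \S\ref{sec:powers}.

\begin{prop}\label{prop:powers}
Let $(Q_n)$ be a descending sequence and $\epsilon>0$. There is a polynomial $F$ such that, for all large $n$, we have $\cE_F(Q_n^k,\gamma)\le\epsilon\deg\gamma$ for every nef Cartier class $\gamma$ of codimension $m$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:trunc}]
We may assume that all degrees are at most $1$. Apply Theorem~\ref{thm:dom} to each of the two sequences, and Proposition~\ref{prop:powers} to the two resulting descending sequences. We obtain a polynomial $F$ such that
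\begin{equation}\label{eq:againstBPF}
\lim_i\cE_F(\alpha_i,\beta)\le\epsilon\deg\beta,\qquad
\lim_j\cE_F(\beta',\gamma_j)\le\epsilon\deg\beta'
\end{equation}
for all BPF Cartier classes $\beta,\beta'$. This gives the second inequality of the theorem.

For the first one, fix $j$ and apply Theorem~\ref{thm:dom} to the constant sequence $\gamma_j$. We get a descending sequence $(P_n)$ with
\[
\cE_F(\alpha_i,\gamma_j)\le4\binom dk\lim_n\cE_F(\alpha_i,P_n^m)\quad\text{for all }i .
\]
Writing $D_F$ as a difference of nef divisors shows that $\cE_F(\alpha_i,\cdot)$ is given by a difference of nef classes whose degrees are bounded independently of $i$. Since $(P_n^m)$ is Cauchy in norm, the convergence in $n$ is uniform in $i$. We may exchange the two limits, and~\eqref{eq:againstBPF} yields $\lim_i\cE_F(\alpha_i,\gamma_j)\le4\binom dk(H^d)\,\epsilon$. It remains to rescale $\epsilon$.
\end{proof}

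\subsection{A contact inequality}

\begin{lem}\label{lem:contact}
Let $\chi\succeq0$ be a divisor over $M$, let $Q\preceq Q^\sharp$ be nef divisors over $M$, and let $\Theta$ be a nef Cartier class of codimension $m$. For every rational $0<\eta\le1$,
\[
\Big(\chi-\frac{Q^\sharp-Q}\eta\Big)_+\cdot Q^k\cdot\Theta\le\chi\cdot(Q^\sharp)^k\cdot\Theta+C\eta ,
\]
where $C$ depends only on $\chi$ and on bounds for the degrees of $Q^\sharp$ and $\Theta$.
\end{lem}

\begin{proof}
Let $\chi'$ be the positive part on the left hand side, so that $0\preceq\chi'\preceq\chi$. Choose a nef divisor $A$ such that $A'=A+\chi$ is nef. The divisor $\widetilde Q=\max(Q^\sharp+\eta A,\,Q+\eta A')$ is nef, and $Q^\sharp\le\widetilde Q\le Q^\sharp+\eta A'$. It agrees with $Q+\eta A'$ wherever $\chi'$ is positive. By~\eqref{eq:local},
\begin{align*}
\chi'\cdot Q^k\cdot\Theta
&\le\chi'\cdot(Q+\eta A')^k\cdot\Theta=\chi'\cdot\widetilde Q^k\cdot\Theta\le(A'-A)\cdot\widetilde Q^k\cdot\Theta\\
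&\le A'\cdot(Q^\sharp+\eta A')^k\cdot\Theta-A\cdot(Q^\sharp)^k\cdot\Theta .
\end{align*}
We conclude by expanding in $\eta$ and using~\eqref{eq:siu}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:powers}}\label{sec:powers}

Let $\gamma$ be nef with $\deg\gamma\le1$. None of the choices below will depend on $\gamma$. The nef curve classes $\mu_n=p_1^*Q_n^k\cdot p_2^*\gamma$ form a bounded family. Since $(Q_n)$ is Cauchy in norm,
\begin{equation}\label{eq:cauchy}
\sup_{\gamma}\ \sup_{n\ge n'}\ \mu_n\cdot p_1^*(Q_{n'}-Q_n)\longrightarrow0\quad\text{as }n'\to\infty .
\end{equation}

\smallskip
\emph{Step 1: valuations close to the diagonal.}
Choose $n_0$ such that $\normom{Q_{n_0}^k-Q_n^k}\le\epsilon$ for $n\ge n_0$, and then $F_0$ such that $\cE_{F_0}(Q_{n_0}^k,\cdot)=0$. Apply Lemma~\ref{lem:contact} to $\chi=D_{F_0}$ and $p_1^*Q_n\preceq p_1^*Q_{n_0}$. We find $\eta>0$ such that for all $n\ge n_0$,
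\[
\mu_n\cdot\big(D_{F_0}-\eta^{-1}p_1^*(Q_{n_0}-Q_n)\big)_+\le Q_{n_0}^k\cdot\gamma+\epsilon\le Q_n^k\cdot\gamma+2\epsilon .
\]
By~\eqref{eq:cauchy}, there is $n_1\ge n_0$ with $\mu_n\cdot p_1^*(Q_{n_1}-Q_n)\le\eta\epsilon$ for $n\ge n_1$. The effective divisor $T=(Q_{n_0}-Q_{n_1})/\eta$ then satisfies
\begin{equation}\label{eq:step1}
\mu_n\cdot(D_{F_0}-p_1^*T)_+\le Q_n^k\cdot\gamma+3\epsilon\quad\text{for }n\ge n_1 .
\end{equation}

\smallskip
\emph{Step 2: thickening at finitely many radii.}
Choose an integer $N\ge1$ with $\mu_n\cdot p_2^*T\le N\epsilon$ for all $n$. For $0\le l\le N$ put $T_l=\Lambda_{F_0}+\frac lNT$, and for $l<N$ put
\[
\chi_l=\min\Big(\frac1Np_2^*T,\ (W-p_2^*T_l)_+\Big).
\]
Write $Q_n$ in the form~\eqref{eq:semiample}, with an integer $r=r_n$ and a finite set $S_n$. Since $Q_n\preceq H$, each $G\in S_n$ is a polynomial in $z$ of degree at most $r$, with coefficients in $H^0(Y,rH_Y)$. For $i=1,2$ define
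\[
Q_{n,l}^{(i)}=\frac1r\max_{G\in S_n,\ 0\le j\le r}\big(-p_i^*\dv G^{[j]}-j\,p_2^*T_l\big).
\]
For a valuation $v$ of $K(M)$, we have $v(Q_{n,l}^{(i)})=v_i(Q_n)$, where $v_i$ is the Gauss valuation on $K(Y)(z)$ given by
\[
v_i(G)=\min_j\big\{v(G^{[j]}(z_i))+j\,v(p_2^*T_l)\big\}.
\]
Hence $Q_{n,l}^{(i)}$ decreases with $n$. Furthermore $v_1=v_2$ when $v(W)\ge v(p_2^*T_l)$, because the two discs defining these valuations then coincide. In particular, $Q_{n,l}^{(1)}$ and $Q_{n,l}^{(2)}$ agree wherever $\chi_l$ is positive.

Choose a nef divisor $A$ over $X$ such that all $A-T_l$ are nef. Then $Q_{n,l}^{(1)}+p_2^*A$ is nef, being a maximum of divisors with classes $p_2^*(A-\frac jrT_l)$. Its degree is bounded independently of $n$, since
\[
p_1^*Q_n\preceq Q_{n,l}^{(1)}\preceq p_1^*H+p_2^*(-T_l)_+ .
\]
The divisor $Q_{n,l}^{(2)}$ is a pull-back under $p_2$, and $p_{2*}\chi_l=0$ because $0\preceq\chi_l\preceq p_2^*T$. By~\eqref{eq:local},
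\[
\chi_l\cdot(Q_{n,l}^{(1)}+p_2^*A)^k\cdot p_2^*\gamma=\chi_l\cdot(Q_{n,l}^{(2)}+p_2^*A)^k\cdot p_2^*\gamma=0 .
\]
Set $\Psi_{n,l}=Q_{n,l}^{(1)}-p_1^*Q_n$, and apply Lemma~\ref{lem:contact} to $\chi_l$ and $p_1^*Q_n+p_2^*A\preceq Q_{n,l}^{(1)}+p_2^*A$. Discarding the non-negative terms that involve $A$ on the left hand side, we find $\eta'>0$ such that
\begin{equation}\label{eq:step2}
\mu_n\cdot(\chi_l-\Psi_{n,l}/\eta')_+\le\epsilon/N\quad\text{for all }n\text{ and all }l<N .
\end{equation}

\smallskip
\emph{Step 3: choice of $F$.}
By~\eqref{eq:cauchy}, there is $n_2\ge n_1$ with $\mu_n\cdot p_1^*(Q_{n_2}-Q_n)\le\eta'\epsilon/N$ for $n\ge n_2$. Let $F$ be divisible by $F_0$ and by all $G\in S_{n_2}$, and divisible enough that $p_1^*T$ and $p_2^*T$ agree wherever $D_F$ is positive. We claim that for $n\ge n_2$,
\begin{equation}\label{eq:pointwise}
D_F\preceq(D_{F_0}-p_1^*T)_++\frac{p_2^*T}N+\sum_{l=0}^{N-1}\left[\Big(\chi_l-\frac{\Psi_{n,l}}{\eta'}\Big)_++\frac{p_1^*(Q_{n_2}-Q_n)}{\eta'}\right].
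\end{equation}
Together with~\eqref{eq:step1} and~\eqref{eq:step2}, this gives $\mu_n\cdot D_F\le Q_n^k\cdot\gamma+6\epsilon$, which proves the proposition.

All terms on the right of~\eqref{eq:pointwise} are effective, so we only need to consider a valuation with $v(D_F)>0$. Put $w=v(W)$, $\lambda=v(p_1^*\Lambda_F)=v(p_2^*\Lambda_F)$, and $t_l=v(p_2^*T_l)$. Then $t_0\le\lambda<w$, and $v(D_F)$ is the length of $[\lambda,w]$. Cut this interval at the points $t_l$.

The part beyond $t_N$ is bounded by the first term of~\eqref{eq:pointwise}. There is at most one $l$ with $t_l<\lambda<t_{l+1}$, and the corresponding part is bounded by the second term. Each remaining part has length $v(\chi_l)$, for some $l$ with $t_l\ge\lambda$. For such an $l$, every non-constant $G\in S_{n_2}$ satisfies $t_l\ge v(p_1^*\Lambda_G)$. Hence $v_1(G)=v(G(z_1))$ for all $G\in S_{n_2}$, and so
\[
v(Q_{n,l}^{(1)})\le v(Q_{n_2,l}^{(1)})=v(p_1^*Q_{n_2}).
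\]
Thus $v(\Psi_{n,l})\le v(p_1^*(Q_{n_2}-Q_n))$, and $v(\chi_l)$ is bounded by the $l$-th bracket. This proves~\eqref{eq:pointwise}. \qed

\section{The double limit property}\label{sec:double}

\subsection{Invariant classes}

A bounded array of real numbers $(x_{ij})$ is called \emph{stable} if $\lim_i\lim_jx_{ij}=\lim_j\lim_ix_{ij}$. Stable arrays form a vector space. An array $(x_{ij})$ is stable as soon as, for each $\epsilon>0$, there is a stable $(y_{ij})$ such that both iterated limits of $|x_{ij}-y_{ij}|$ are at most $\epsilon$.

Let $B$ be a variety and $\T$ an algebraic torus. A Cartier class over $B\times\T$ is \emph{invariant} if it is determined on a $\T$-equivariant projective birational model. Since $\T$ is connected, such a class is fixed by $\T(K)$. Equivariant dominant maps preserve invariance under both pull-back and push-forward. For the latter, note that one can flatten a morphism using the graph of the induced map from its base to the Hilbert scheme, and that this construction is equivariant.

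\begin{thm}\label{thm:stable}
Let $(\alpha_i)$ and $(\gamma_j)$ be bounded sequences of invariant Cartier classes over $X=B\times\T$, of complementary codimensions $k$ and $m$. Assume that the $\alpha_i$ are BPF and the $\gamma_j$ are nef. Then the array $(\alpha_i\cdot\gamma_j)$ is stable.
\end{thm}

This is clear if $k=0$ or $m=0$. We argue by induction on $e=\dim B$, for all tori at once. The case $e=0$ is treated in \S\ref{sec:toric}. In \S\ref{sec:Pe} we deduce the case $B=\Pp^e$ from the theorem in dimension $e-1$, and in \S\ref{sec:chow} we pass to an arbitrary $B$ of dimension $e$.

\subsection{The toric case}\label{sec:toric}

Here $X=\T$ has cocharacter lattice $\Z^d$. Let $\alpha$ and $\gamma$ be terms of the two sequences, determined on a common smooth projective fan. The constants below are independent of $\alpha$ and $\gamma$.

Intersecting $\alpha$ with orbit closures gives weights $w_\alpha(\sigma)\ge0$ on the cones of dimension $m$. Likewise $\gamma$ gives weights $w_\gamma(\tau)\ge0$ on the cones of dimension $k$. Let $N_\sigma$ be the lattice of integral points in the span of $\sigma$. By the fan displacement rule~\cite{FS97}, for $\xi\in\R^d$ outside a finite union of hyperplanes we have
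\[
\alpha\cdot\gamma=\sum c_{\sigma\tau},\qquad c_{\sigma\tau}=w_\alpha(\sigma)\,w_\gamma(\tau)\,[\Z^d:N_\sigma+N_\tau].
\]
The sum is over the pairs such that $\sigma$ meets $\tau+\xi$. These cones then meet transversally at one point $x_{\sigma\tau}(\xi)$. Writing $|\cdot|$ for the $\ell^1$-norm, we claim that
\begin{equation}\label{eq:height}
\sum c_{\sigma\tau}\,|x_{\sigma\tau}(\xi)|\le C|\xi| .
\end{equation}

By homogeneity and continuity we may assume that $\xi\in\Z^d$. Define $\pi_1,\pi_2\colon\T\times\Gm\to\T$ by $\pi_1(u,s)=u$ and $\pi_2(u,s)=us^{-\xi}$. The classes $\pi_1^*\alpha$ and $\pi_2^*\gamma$ have weights $w_\alpha(\sigma)$ and $w_\gamma(\tau)$ on $\sigma\times\R$ and $\tau+\R(\xi,1)$. These meet transversally along the ray through $(x_{\sigma\tau},1)$. The primitive vector of this ray is $o\cdot(x_{\sigma\tau},1)$, where $o$ is the order of $\xi$ in $\Z^d/(N_\sigma+N_\tau)$. By~\cite{FS97}, the nef curve class $\pi_1^*\alpha\cdot\pi_2^*\gamma$ has weight $c_{\sigma\tau}/o$ on it.

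Let $D$ be the toric boundary of $(\Pp^1)^d$. It is ample, and its value at the monomial valuation attached to $x$ is $|x|$. By~\eqref{eq:measure} and~\eqref{eq:siu}, the left hand side of~\eqref{eq:height} is at most
\[
\pi_1^*D\cdot\pi_1^*\alpha\cdot\pi_2^*\gamma\le C'\,\pi_1^*D^{k+1}\cdot\pi_2^*\gamma .
\]
Now $\pi_1^*D\preceq\pi_2^*D+|\xi|D_0$, where $D_0=\{s=0\}+\{s=\infty\}$. Since $D_0^2=0$ and $D^{k+1}\cdot\gamma=0$, the last product is at most $2(k+1)|\xi|\,D^k\cdot\gamma$. This proves~\eqref{eq:height}.

Next we average over $\xi$. Let $\lambda_\alpha$ be the following measure on $\R^d\times\mathrm{Gr}(m,\R^d)$. On $\sigma\times\{\operatorname{span}\sigma\}$ it is the Euclidean volume, multiplied by $w_\alpha(\sigma)$ and by the covolume of $N_\sigma$. Define $\lambda_\gamma$ in the same way. For subspaces $V,V'$ of dimensions $m$ and $k$, let $[V,V']$ be the absolute value of the determinant formed by orthonormal bases of $V$ and $V'$. The index $[\Z^d:N_\sigma+N_\tau]$ is the product of the two covolumes and of this determinant, which is also the Jacobian of $(x,y)\mapsto x-y$. So for a compactly supported continuous probability density $\rho$ and a continuous $\zeta\colon\R^d\to[0,1]$,
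\begin{equation}\label{eq:kernel}
\int\rho(\xi)\sum c_{\sigma\tau}\,\zeta(x_{\sigma\tau}(\xi))\,d\xi
=\iint\zeta(x)\rho(x-y)[V,V']^2\,d\lambda_\alpha(x,V)\,d\lambda_\gamma(y,V').
\end{equation}

Apply this first with $\zeta=1$, with $\rho$ positive on a large ball, and with $\gamma$ replaced by a product of $m$ distinct coordinate classes on $(\Pp^1)^d$. Such a product has weight $1$ on a coordinate subspace $V_I$, and $\sum_I[V,V_I]^2=1$. It follows that the measures $\lambda_{\alpha_i}$ are uniformly bounded on compact sets. The same holds for the $\lambda_{\gamma_j}$.

Now take $\rho$ supported in the unit ball, and $\zeta$ compactly supported and equal to $1$ on $\{|x|\le t\}$. By~\eqref{eq:height}, the quantity~\eqref{eq:kernel} differs from $\alpha\cdot\gamma$ by at most $C/t$. Its kernel is continuous with compact support. On a product of compact sets containing this support, the kernel is a uniform limit of finite sums of products $f(x,V)g(y,V')$. Each such product gives a stable array, so $(\alpha_i\cdot\gamma_j)$ is stable.

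\subsection{The case of projective space}\label{sec:Pe}

Assume the theorem for bases of dimension $e-1$. Put $B_0=\Pp^{e-1}$, and let $Y$ be a smooth equivariant compactification of $B_0\times\T$. Then $\Pp^e\times\T$ is birational to $Y\times\Pp^1$, and we use the notation of \S\ref{sec:trunc}. The nef curve classes $\mu_{ij}=p_1^*\alpha_i\cdot p_2^*\gamma_j$ are invariant under $\T$. Fix $\epsilon>0$, and take $F$ as in Theorem~\ref{thm:trunc}.

\smallskip
\emph{Step 1: we may assume that $F\in K(B_0)[z]$.}
After multiplying $F$ by an element of $K(Y)$, write $F=\sum_\nu u^\nu F_\nu$, where the $u^\nu$ are distinct characters of $\T$ and $0\ne F_\nu\in K(B_0)[z]$. Put $F^\flat=\prod_\nu F_\nu$.

Given a valuation $v$ of $K(X)$, a general $g\in\T(K)$ satisfies $v(g^*F)=\min_\nu v(u^\nu F_\nu)$, by linear independence of characters. Then
\[
v(g^*F^{[l]})\ge\min_\nu v(u^\nu F_\nu^{[l]})\ge v(g^*F)-l\,v(\Lambda_{F^\flat})\quad\text{for all }l\ge1,
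\]
that is, $v(g^*\Lambda_F)\le v(\Lambda_{F^\flat})$. Only finitely many prime divisors contribute to the expression~\eqref{eq:measure} for $\mu_{ij}\cdot D_{F^\flat}$. For general $g$, the order of $g^*D_F$ along each of them is at least that of $D_{F^\flat}$. Hence
\[
\mu_{ij}\cdot D_{F^\flat}\le\mu_{ij}\cdot g^*D_F=\mu_{ij}\cdot D_F .
\]
So $F^\flat$ also satisfies the conclusion of Theorem~\ref{thm:trunc}, and we replace $F$ by it. Since $\cE_F(\alpha_i,\gamma_j)\ge0$, it remains to show that $(\mu_{ij}\cdot D_F)$ is stable.

\smallskip
\emph{Step 2: reduction to one section.}
Replace $B_0$ by a finite cover over which $F$ splits, with roots $a_1,\dots,a_n$. This multiplies all intersection numbers by the degree of the cover. By~\eqref{eq:newton} and inclusion--exclusion,
\[
D_F=\min_lD_{z-a_l}=\sum_{\emptyset\ne I\subset\{1,\dots,n\}}(-1)^{|I|+1}D_I,
\qquad D_I=\Big(W-\min_{l\in I}\dv(z_1-a_l)\Big)_+ .
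\]
Let $a_I=\sum_{l\in I}c_la_l$, with $c_l\in K$ and $\sum c_l=1$. Then $0\preceq D_{z-a_I}\preceq D_I$. At any given valuation, the second inequality is an equality for general $(c_l)$. By~\eqref{eq:measure}, a very general choice gives $\mu_{ij}\cdot D_I=\mu_{ij}\cdot D_{z-a_I}$ for all $i,j$. It is therefore enough to prove that $(\mu_{ij}\cdot D_{z-a})$ is stable for each $a\in K(B_0)$.

\smallskip
\emph{Step 3: averaging over $\Gm$.}
Translating $z$, we may assume that $a=0$. Then $D_z=\theta^*[1]$, where $\theta=z_2/z_1\colon M\dashrightarrow\Pp^1$. For a $\T$-invariant class $\beta$, put
\[
\bar\beta=p_{1*}(D_z\cdot p_2^*\beta).
\]
As $D_z$ is nef, this operation preserves nef classes, BPF classes and bounded families.

Let $\Gm$ act on $M$ by scaling $z_1$, and on $X$ by scaling $z$, so that $p_1$ is equivariant. If $\beta$ is determined on a $\T$-equivariant model $X'$, then $D_z\cdot p_2^*\beta$ is determined on $X'\times\Pp^1$. Through $(p_2,\theta)$, this is a $\T\times\Gm$-equivariant birational model of $M$. Hence $\bar\beta$ is invariant under $\T\times\Gm$.

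Representing the class of $D_z$ by a general fiber of $\theta$, we see that $\beta'\cdot\bar\beta=\beta'\cdot g^*\beta$ for any Cartier class $\beta'$ and general $g\in\Gm(K)$. Therefore
\[
\bar\alpha_i\cdot\bar\gamma_j=g^*\alpha_i\cdot\bar\gamma_j=\alpha_i\cdot\bar\gamma_j=\mu_{ij}\cdot D_z .
\]
This array is stable, by the induction hypothesis applied to $B_0$ and the torus $\T\times\Gm$.

\subsection{The general case}\label{sec:chow}

Let $B$ have dimension $e\ge1$. After pulling back by an alteration~\cite{dJ96}, we may assume that $B$ is smooth and embedded in a projective space. Let $f_1,\dots,f_e\colon B\to\Pp^e$ be very general linear projections. They are finite, flat and generically \'etale. As a cycle, the fiber product of $f_l$ with itself is $\Delta_B+\Gamma_l$, where $\Gamma_l$ is the closure of $\{(x,y),\ x\ne y,\ f_l(x)=f_l(y)\}$.

We also write $f_l$ for $f_l\times\mathrm{id}_\T$. By base change, $f_l^*f_{l*}-\mathrm{id}$ is the operator defined by the effective correspondence $\Gamma_l$. Set $\alpha_i^{(0)}=\alpha_i$ and $\alpha_i^{(l)}=(f_l^*f_{l*}-\mathrm{id})\,\alpha_i^{(l-1)}$. These classes are invariant, BPF and bounded, and
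\[
\alpha_i^{(l-1)}\cdot\gamma_j+\alpha_i^{(l)}\cdot\gamma_j=f_{l*}\alpha_i^{(l-1)}\cdot f_{l*}\gamma_j .
\]
The right hand side is stable by \S\ref{sec:Pe}. So it suffices to prove that $(\alpha_i^{(e)}\cdot\gamma_j)$ is stable. The class $\alpha_i^{(e)}$ is the image of $\alpha_i$ under the composite correspondence $\Gamma=\Gamma_e\circ\dots\circ\Gamma_1$, an effective $e$-cycle on $B\times B$ whose components dominate both factors.

\begin{lem}\label{lem:moving}
Let $S\subset B\times B$ be locally closed. For general $f_1,\dots,f_e$ we have $\dim(\Gamma\cap S)\le\dim S-e$.
\end{lem}

\begin{proof}
It is enough to show that, for any fixed $(x,y)$, the condition $(x,y)\in\Gamma$ has codimension at least $e$ in the space of tuples $(f_l)$. This condition gives a chain $x=x_0,\dots,x_e=y$ with $(x_{l-1},x_l)\in\Gamma_l$. A step with $x_{l-1}\ne x_l$ imposes $e$ conditions on $f_l$. A step with $x_{l-1}=x_l$ forces $f_l$ to ramify at this point, which is at least one condition. If all steps are of the second kind, we get at least $e$ conditions. If $c\ge1$ steps are of the first kind, we get at least $ce$ conditions, while the chain depends on at most $(c-1)e$ parameters.
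\end{proof}

Fix $\alpha=\alpha_i$ and $\gamma=\gamma_j$. By equivariant flattening and toric resolution, they are determined on an equivariant model $X'$ which has a morphism $\pi\colon X'\to B$ and a flat morphism $q\colon X'\to Z$ to a smooth projective toric compactification of $\T$. The variety $M'=X'\times_ZX'$ is birational to $B\times B\times\T$. Let $\Pi\colon M'\to B\times B$ be the projection.

Choose a dense open set $U\subset B\times B$ over which $\Pi$ is flat and this birational map is an isomorphism between fiberwise dense open subsets. Stratify the complement of $U$ by the dimension of the fibers of $\Pi$. Since the $f_l$ are very general, Lemma~\ref{lem:moving} applies to all these strata, for all $i$ and $j$. As $\Pi^{-1}(B\times B\setminus U)$ has dimension less than $d+e$, we get $\dim\Pi^{-1}(\Gamma\setminus U)<d$. Hence the pull-back $\Pi^*[\Gamma]$ is represented by the strict transform of $\Gamma\times\T$, and
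\[
\alpha^{(e)}\cdot\gamma=(\alpha\times\gamma)\cdot\Pi^*[\Gamma]\cdot[M'] .
\]

In the Chow ring of $Z\times Z$, the diagonal equals $\sum_az_a\times z^a$, for dual bases $(z_a)$ and $(z^a)$ of the Chow ring of $Z$. Its flat pull-back to $X'\times X'$ is $[M']$. Therefore
\[
\alpha^{(e)}\cdot\gamma=\sum_a\Gamma\cdot\Big(\pi_*(\alpha\cdot q^*z_a\cdot[X'])\times\pi_*(\gamma\cdot q^*z^a\cdot[X'])\Big).
\]
The bilinear form $(c,c')\mapsto\Gamma\cdot(c\times c')$ on the finite-dimensional space $\num_\bullet(B)$ can be written as $\sum_l(\kappa_l\cdot c)(\kappa'_l\cdot c')$, with homogeneous classes $\kappa_l,\kappa_l'\in\num^\bullet(B)$ that do not depend on $i$ and $j$. We conclude that
\[
\alpha_i^{(e)}\cdot\gamma_j=\sum_lq_*(\pi^*\kappa_l\cdot\alpha_i)\cdot q_*(\pi^*\kappa'_l\cdot\gamma_j).
\]
Write each $\kappa_l$ and $\kappa_l'$ as a difference of BPF Cartier classes over $B$. The right hand side becomes a finite linear combination of arrays of the kind treated in \S\ref{sec:toric}, so it is stable. This completes the proof of Theorem~\ref{thm:stable}. \qed

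\section{Approximation of BPF classes}\label{sec:end}

The field $K$ is again an arbitrary algebraically closed field.

\subsection{Proof of Theorem~\ref{thm:B}}\label{sec:pfB}

For the first assertion we may extend scalars to an uncountable algebraically closed field. Intersection numbers are unchanged, and BPF classes remain BPF. Nef classes remain nef, because a subvariety defined over the larger field specializes to an effective cycle over $K$ with the same intersection numbers. The assertion is then the case of Theorem~\ref{thm:stable} where the torus is trivial.

Let $\mathcal G$ be the set of nef classes in $\cnum^{d-k}(\X)$ of degree at most $1$. By~\eqref{eq:norm}, the Weil classes of finite norm form a closed subspace of $\ell^\infty(\mathcal G)$, in which $\num^k_\om(\X)$ is the closure of the Cartier classes. Since $\mathcal G$ spans $\cnum^{d-k}(\X)$, the topology of $\wnum^k(\X)$ is that of pointwise convergence on $\mathcal G$.

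Let $\mathcal B=\{\alpha\in\cBPF^k(\X),\ \deg\alpha\le1\}$. This set is convex, and bounded in norm by~\eqref{eq:siu}. Grothendieck's criterion~\cite[Th\'eor\`eme~6]{Gro52} says that a bounded subset of $\ell^\infty(\mathcal G)$ is relatively weakly compact if, for every sequence in this subset and every sequence in $\mathcal G$, the two iterated limits agree whenever they exist. So $\mathcal B$ is relatively weakly compact. By convexity, its norm closure $\overline{\mathcal B}$ is also its weak closure, and is thus weakly compact.

In particular, $\overline{\mathcal B}$ is compact, hence closed, for pointwise convergence. A BPF class of degree less than $1$ is a pointwise limit of a net in $\mathcal B$, so it lies in $\overline{\mathcal B}$. By scaling and closedness, so does a BPF class of degree $1$. Therefore
\begin{equation}\label{eq:closure}
\overline{\mathcal B}=\{\alpha\in\BPF^k(\X),\ \deg\alpha\le1\},
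\end{equation}
which proves the second assertion. \qed

\subsection{Proof of Theorem~\ref{thm:A}}

Let $\alpha\in\BPF^k(\X)$. By~\eqref{eq:closure}, there are classes $\beta_n\in\cBPF^k(\X)$ with $\normom{\beta_n-\alpha}\le4^{-n}$. The classes $\alpha_n=\beta_n+2\cdot4^{-n}\om^k$ belong to $\cBPF^k(\X)$ and satisfy
\[
\alpha+4^{-n}\om^k\le\alpha_n\le\alpha+3\cdot4^{-n}\om^k .
\]
Hence $\alpha\le\alpha_{n+1}\le\alpha_n$ for all $n$, and $\normom{\alpha_n-\alpha}\to0$. \qed

\subsection{Applications}

A class $\alpha$ is big if $\alpha\ge c\,\om^k$ for some $c>0$. The following consequence of Theorem~\ref{thm:A} was obtained in~\cite{DF22} for $k=1$ and $k=d-1$.

\begin{cor}
If $\alpha\in\BPF^k(\X)$ is big and $\epsilon>0$, there is a class $\alpha'\in\cBPF^k(\X)$ with $\alpha\le\alpha'\le(1+\epsilon)\alpha$.
\end{cor}

\begin{proof}
Take $\alpha'=\alpha_n$, with $n$ so large that $\normom{\alpha_n-\alpha}\le c\epsilon$.
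\end{proof}

Finally, monotone convergence of BPF classes is always uniform.

\begin{cor}\label{cor:dini}
Every decreasing net in $\BPF^k(\X)$ converges for the norm $\normom{\cdot}$.
\end{cor}

\begin{proof}
Such a net $(\alpha_i)$ converges pointwise on $\mathcal G$ to a BPF class $\alpha$, and $\alpha\le\alpha_i$. We may assume that all degrees are at most $1$. On the weakly compact set~\eqref{eq:closure}, pointwise convergence agrees with weak convergence in $\num^k_\om(\X)$. By Mazur's theorem, for each $\epsilon>0$ some finite convex combination $\beta$ of the $\alpha_i$ satisfies $\normom{\beta-\alpha}\le\epsilon$. For all large $i$ we have $\alpha\le\alpha_i\le\beta$, and so $\normom{\alpha_i-\alpha}\le\epsilon$.
\end{proof}

\end{document}
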